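\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\X}{\mathfrak X}
\newcommand{\E}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\tK}{\widetilde K}
\newcommand{\tV}{\widetilde V}

\title{An energy method for killed finite Markov chains
with applications to quasi-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main results of Diaconis, Houston-Edwards and
Saloff-Coste on Markov chains killed outside a finite inner-uniform domain: the
Carleson estimate for the Perron-Frobenius eigenfunction, the two-sided kernel
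bounds, and the rate of convergence to quasi-stationarity. The proof rests on
the ground state identity and the Poincar\'e inequality of the underlying
graph. It also gives the sharp rate in John domains, which those authors left
open.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Aim and basic idea}

A reversible Markov chain killed on leaving a finite set $U$ is governed by the
Perron-Frobenius eigenvalue $\beta_0$ and eigenfunction $\phi_0$ of its kernel.
Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS} made this quantitative for
two classes of sets, inner-uniform domains and John domains. Two examples of the
kind they consider show the difference. Run lazy simple random walk in a square
of side $N$ in $\mathbb Z^2$. Deleting a segment that joins the middle of one
side to the center leaves an inner-uniform domain, and \cite{DHS} shows that the
walk conditioned to survive reaches equilibrium in order $N^2$ steps. Deleting
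only every second vertex of the segment leaves a John domain, and the bound in
\cite{DHS} becomes $N^{2+\omega}$ for some $\omega\ge0$.

These problems come down to inequalities for the measure $\phi_0^2\pi$, where
$\pi$ is the reversible measure. The usual approach first finds out how $\phi_0$
behaves near the boundary and then proves the inequalities. We go in the
opposite direction. The weighted energy of a function $f$ is, up to a small
term, the ordinary energy of $\phi_0f$. Extended by zero, $\phi_0f$ is defined on
the whole graph, so the Poincar\'e inequality applies to it on every ball,
\emph{including the balls that cross the boundary}. This gives the weighted
inequalities without any boundary estimate for $\phi_0$. The boundary estimates
then follow in a few lines.

\subsection{The setting and the Doob transform}

Let $(\X,\mathfrak E)$ be a connected, locally finite graph without loops, finite
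or countable, with distance $d$ and closed balls $B(x,r)$. It carries vertex
weights $\pi(x)>0$ and symmetric weights $\mu_{xy}$, positive on edges and zero
otherwise, with $\sum_y\mu_{xy}\le\pi(x)$. Let $K$ be the Markov kernel with
$K(x,y)=\mu_{xy}/\pi(x)$ for $x\neq y$. Write $V(x,r)=\pi(B(x,r))$, let $f_S$ be
the $\pi$-average of $f$ over $S$, and set
$$\E_S(f)=\sum_{\{x,y\}\in\mathfrak E:\ x,y\in S}|f(x)-f(y)|^2\mu_{xy},
\qquad \E=\E_\X .$$
Fix $\theta\ge2$. The main case, which includes $\mathbb Z^d$, is $\theta=2$.

\begin{description}
\item[Assumption A1.] There are constants $P_e,D,P$ such that, for all edges
$\{x,y\}$, all balls $B=B(x,r)$ and all functions $f$,
$$\pi(x)\le P_e\mu_{xy},\quad V(x,2r)\le DV(x,r),\quad
\sum_B|f-f_B|^2\pi\le Pr^\theta\E_B(f).$$
\end{description}
These conditions are called ellipticity, doubling and the Poincar\'e inequality.

Let $U\neq\X$ be a finite connected set with at least two points. Let $d_U$ and
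$B_U(x,r)$ be the distance and the closed balls of the graph induced on $U$. Let
$R$ be the diameter of $(U,d_U)$ and put $\delta(x)=d(x,\X\setminus U)$.

\begin{defin}\label{def-dom}
Let $0<\alpha\le1\le A$. The set $U$ is an \emph{$\alpha$-John domain} with
center $o$ if every $y\in U$ is joined to $o$ by a path $(y_0=y,\dots,y_k=o)$ in
$U$ with $\delta(y_j)\ge\alpha(1+j)$ for all $j$. It is
\emph{inner $(\alpha,A)$-uniform} if any $y,w\in U$ are joined by a path
$\gamma_{yw}=(y_0=y,\dots,y_k=w)$ in $U$ with
$$k\le A\,d_U(y,w),\qquad \delta(y_j)\ge\alpha(1+\min\{j,k-j\})
\quad\text{for all }j.$$
In the second case, $o$ denotes a point where $\delta$ is largest. For $x\in U$
and $r>0$, $x_r$ is the vertex reached after $\lfloor r\rfloor$ steps of
$\gamma_{xo}$, or $o$ if that path has fewer steps.
\end{defin}

Let $K_U$ be the restriction of $K$ to $U\times U$ and $\tau_U$ the exit time from
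$U$. Let $K_U\phi_0=\beta_0\phi_0$ with $\phi_0>0$ on $U$. We normalize by
$\sum_U\phi_0^2\pi=1$ and set $\phi_0=0$ outside $U$. The Doob transform
$$\tK(x,y)=\frac{K_U(x,y)\phi_0(y)}{\beta_0\phi_0(x)}$$
is a Markov kernel on $U$, reversible for the probability measure
$\tpi=\phi_0^2\pi$. Let $\beta$ be its second largest eigenvalue and $\beta_-$
its smallest. Put $\tV(x,r)=\tpi(B_U(x,r))$ and, for integers $t\ge0$,
$$k_t(x,y)=\frac{\tK^t(x,y)}{\tpi(y)}
=\frac{K_U^t(x,y)}{\beta_0^t\,\phi_0(x)\phi_0(y)\pi(y)} .$$

The letters $c,C$ denote positive constants which may change from line to line.
They depend only on the constants in the hypotheses, and never on $R$. We write
$u\asymp v$ for $cv\le u\le Cv$.

\subsection{The main results}

\begin{theo}\label{th-IU}
Assume {\em A1} with $\theta=2$, and let $U$ be inner $(\alpha,A)$-uniform. Put
$W(x,r)=\phi_0(x_r)^2\,V(x,r\wedge R)$. The following hold for all $x\in U$ and
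$r>0$.
\begin{enumerate}
\item We have $\phi_0\asymp\phi_0(x)$ on $B(x,3\delta(x)/4)$, and the Carleson
estimate
$$\phi_0(z)\le C\phi_0(x_r)\quad\text{for all }z\in B_U(x,r).$$
\item $\tV(x,2r)\asymp\tV(x,r)\asymp W(x,r)$.
\item Suppose also that $K(z,z)\ge p>0$ for all $z$. For $t\ge1$ and
$d_U(x,y)\le t$,
$$\frac{c\,e^{-Cd_U(x,y)^2/t}}{\sqrt{W(x,\sqrt t)W(y,\sqrt t)}}\le k_t(x,y)\le
\frac{C\,e^{-c\,d_U(x,y)^2/t}}{\sqrt{W(x,\sqrt t)W(y,\sqrt t)}},$$
and $\mathbf P_x(\tau_U>t)\asymp\beta_0^t\,\phi_0(x)/\phi_0(x_{\sqrt t})$.
\item If $B_U(x,r)\ne U$, $h\ge0$ on $U$, and $K_Uh=h$ on $B_U(x,r)$, then
$$\frac{h(z)}{\phi_0(z)}\le C\,\frac{h(y)}{\phi_0(y)}
\quad\text{for all }y,z\in B_U(x,r/2).$$
\end{enumerate}
\end{theo}

Part 1 is Theorem 8.9 of \cite{DHS} and part 2 is Corollary 8.10. Part 3 is
Theorem 8.21 with Corollaries 8.23 and 8.24, and part 4 is Theorem 8.13. We have
written out two necessary provisos that are implicit there: the sign of $h$, and
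the truncation of the volume at radius $R$.

The rate of convergence needs only the John condition. When $\theta>2$ we use one
more hypothesis, which is automatic for $\theta=2$ by Lemma \ref{lem-H}.

\begin{description}
\item[Assumption H.] There is a constant $H$ such that
$1-\beta_0\le HR^{-\theta}$, and $\max_B\phi_0\le H\min_B\phi_0$ for every ball
$B=B(x,3\delta(x)/4)$ with $x\in U$.
\end{description}

\begin{theo}\label{th-J}
Assume {\em A1}, and also {\em H} if $\theta>2$. Let $U$ be an $\alpha$-John
domain. Then
$$1-\beta_0\le CR^{-\theta},\qquad cR^{-\theta}\le1-\beta\le CR^{-2}.$$
Moreover, there is $\nu>0$, depending only on the constants in the hypotheses,
such that for all $t\ge1$,
\begin{equation}\label{eq-conv}
\max_{x,y\in U}|k_t(x,y)-1|\le
C\Big(1+\frac{R^\theta}{t}\Big)^{\nu}\max\{\beta,-\beta_-\}^{t/2}.
\end{equation}
In particular, if $1+\beta_-\ge cR^{-\theta}$, the left side is at most
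$Ce^{-ct/(2R^\theta)}$ for $t\ge R^\theta$.
\end{theo}

By Lemma \ref{lem-geo}, inner-uniform domains are John domains, and $R$ is
comparable to the radii used in \cite{DHS}. So Theorem \ref{th-J} contains the
convergence rate and the eigenvalue bounds of \cite[Corollaries 8.11, 8.12]{DHS}.
It also gives the gap and convergence bounds of
\cite[Theorems 7.14, 7.17, 7.23]{DHS} with $\omega=0$, and with no doubling
hypothesis on $\tpi$ (see Remark \ref{rem-theta} for $\theta>2$). Whether one can
take $\omega=0$ when $\theta=2$ is asked in \cite{DHS} after Theorem 7.23. We know
of no earlier answer.

\subsection{Earlier work and a short guide}

The proof of Theorem \ref{th-IU} in \cite{DHS} follows the plan of Gyrya and
Saloff-Coste \cite{GS} and has three stages. First, the graph is replaced by a
cable space with loops of a suitably tuned length, and the Carleson estimate is
imported from Lierl and Saloff-Coste \cite{LSC1,LSC2}. Their work rests on
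Aikawa's proof of the boundary Harnack principle \cite{Aik}. Second, the
resulting doubling property of $\tpi$ is combined with Whitney coverings and a
maximal inequality, as in Jerison \cite{Jer}, to prove weighted Poincar\'e
inequalities. For inner balls this step is referred to \cite{GS,HE}. Third,
Delmotte's theorem \cite{Del} is applied to $\tK$.

Other proofs of the boundary Harnack principle are available. See Barlow and
Murugan \cite{BM}, the short Euclidean proof of De Silva and Savin \cite{DeS},
the recent axiomatic treatment of uniform domains by Hara \cite{Hara}, and
Mustapha and Sifi \cite{MS} for walks in Lipschitz domains. These address the
first stage. To reach Theorem \ref{th-IU} from them, one must still pass to the
eigenfunction of an inner-uniform subgraph and then carry out the second stage.

Here the first two stages are replaced together by one inequality, Proposition
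\ref{pro-main}, and its local form, Proposition \ref{pro-loc}. We use no cable
space, Green function, capacity, Whitney covering or maximal function, and no
result of \cite{DHS}. Beyond linear algebra, we quote only Delmotte's theorem. It
says nothing about boundaries, and it is used in \cite{DHS} as well.

Section \ref{sec-geo} contains the geometry and Section \ref{sec-pre} the analytic
preliminaries. The ground state identity found there is classical, and Davies and
Simon \cite{DS} used it to transfer functional inequalities to the Doob transform.

Section \ref{sec-main} proves the main inequality from two lemmas. The first is a
low-energy uncertainty principle of the type studied in \cite{LSS,LS}, applied to
$\phi_0f$. The second uses the familiar chains of balls of logarithmic length; see
\cite{GO}.

Section \ref{sec-J} treats John domains. The reduction of a spectral gap to a
Poincar\'e inequality on one central ball is in the spirit of \cite{BBCG}, and the
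kernel bound uses Nash's method, as in \cite{DSC}. For intrinsic
ultracontractivity of John domains in continuous settings, see \cite{Cip,ABM}.

Section \ref{sec-IU} treats inner-uniform domains and does not depend on Section
\ref{sec-J}. It uses the absorption argument of Giaquinta and Giusti \cite{GG}. A
geometric gain is also played against a polynomial loss in the pointwise proofs
of the Carleson estimate in \cite{CFMS,DeS}.

\section{John domains and attached sets}\label{sec-geo}

A ball $B(x,r)$ with $r<\delta(x)$ coincides with $B_U(x,r)$. Also,
$\delta\le R+1\le2R$, because a shortest path to $\X\setminus U$ stays in $U$
until its last step. We use both classes of domains only through the following
local form of the John condition.

\begin{defin}\label{def-att}
Let $0<a\le1\le\rho$. A set $S\subset U$ is \emph{$(a,\rho)$-attached} to
$w\in U$ if $\delta(w)\ge a\rho$ and each $y\in S$ has a path
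$(y_0=y,\dots,y_k=w)$ in $U$ with $k\le\rho$ and $\delta(y_j)\ge a(1+j)$ for
$j<k$.
\end{defin}

\begin{lem}\label{lem-geo}
In both cases of Definition \ref{def-dom}, $\delta(o)\ge\alpha R/2$. Furthermore:
\begin{enumerate}
\item An $\alpha$-John domain is $(\alpha^2/4,\,2R/\alpha)$-attached to $o$.
\item An inner $(\alpha,A)$-uniform domain is an $\alpha'$-John domain with center
$o$, where $\alpha'=\alpha^2/(8A)$. For $x\in U$ and $1\le r\le AR$, the ball
$B_U(x,5r)$ is $(a,6Ar)$-attached to $x_r$, where $a=\alpha\alpha'/(12A)$.
\end{enumerate}
\end{lem}

\begin{proof}
In a John domain, each path in the definition satisfies
$\alpha(1+k)\le\delta(o)\le2R$, and one of them has $k\ge R/2$. This gives the
bound on $\delta(o)$ and part 1.

In an inner-uniform domain, take $y,w$ with $d_U(y,w)=R$. The middle vertex of
$\gamma_{yw}$ shows that $\delta(o)\ge\alpha R/2$. Next, along any path
$\gamma_{yw}$,
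\begin{equation}\label{eq-geo}
\delta(y_j)\ge\alpha\min\{1+j,\ \delta(w)/2\}.
\end{equation}
Indeed, this follows from the definition if $k-j\ge\delta(w)/2$, and from the
triangle inequality otherwise. Take $w=o$. Since $1+j\le2AR$, we obtain
$\delta(y_j)\ge\alpha'(1+j)$, which is the John condition. Together with the bound
on $\delta(o)$, it gives $\delta(x_r)\ge\alpha'r$ for $r\le AR$. Finally, take
$w=x_r$, $\rho=6Ar$ and $y\in B_U(x,5r)$. Then $k\le\rho$ and
$\alpha\delta(w)/2\ge a\rho$, so \eqref{eq-geo} gives $\delta(y_j)\ge a(1+j)$ for
$j<k$.
\end{proof}

\section{Poincar\'e and Harnack inequalities; the ground state}\label{sec-pre}

\subsection{The underlying graph}

\begin{theo}[Delmotte {\cite[Theorems 1.7 and 2.1]{Del}}]\label{th-Del}
Suppose that a weighted graph is elliptic and doubling, and that, for some
$L\ge1$ and all $x,r,f$,
$$\min_{\xi\in\mathbb R}\sum_{B(x,r)}|f-\xi|^2\pi\le Pr^2\,\E_{B(x,Lr)}(f).$$
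\begin{enumerate}
\item If $v\ge0$ on $[0,2r^2]\times\X$ and $\partial_tv=(K-I)v$ on
$[0,2r^2]\times B(x,r)$, then $v(r^2,y)\le Cv(2r^2,z)$ for all
$y,z\in B(x,r/2)$.
\item If $K(z,z)\ge p>0$ for all $z$, then for $t\ge1$ and $d(x,y)\le t$,
$$\frac{c\,e^{-Cd(x,y)^2/t}}{V(x,\sqrt t)}\le\frac{K^t(x,y)}{\pi(y)}\le
\frac{C\,e^{-c\,d(x,y)^2/t}}{V(x,\sqrt t)}.$$
\end{enumerate}
The constants depend only on $P_e,D,P,L$ and, in part 2, on $p$.
\end{theo}

We use part 1 only for $v=e^{\sigma t}u$. It then says that, if $u\ge0$ and
$Ku=(1+\sigma)u$ on $B(x,r)$,
\begin{equation}\label{eq-Har}
\max_{B(x,r/2)}u\le Ce^{\sigma r^2}\min_{B(x,r/2)}u .
\end{equation}

\begin{rem}
The theorem is often stated for infinite graphs with holding and with $L=2$. The
form above follows by routine reductions. Part 1 needs no holding, because passing
to $(I+K)/2$ only rescales time. A finite graph is handled by tensoring its kernel
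with lazy simple random walk on $\mathbb Z$. To pass from $L$ to $2$, use
ellipticity if $r<4L$. Otherwise put $s=r/(4L)$ and take a maximal $s$-separated
subset of $B(x,r)$. It has boundedly many points, and they are linked to one
another by steps of length at most $3s$. For such a step $y,y'$, the hypothesis on
$B(y,4s)$ bounds both $\sum_{B(y,s)}|f-f_{B(y,s)}|^2\pi$ and
$V(x,r)|f_{B(y,s)}-f_{B(y',s)}|^2$ by $Cr^2\E_{B(x,2r)}(f)$. Now add these bounds.
\end{rem}

From now on A1 is in force.

\begin{lem}\label{lem-thick}
If $B$ is a ball of radius $s$ and $\emptyset\ne F\subset B$, then for every $g$,
$$\sum_Bg^2\pi\le\frac{\pi(B)}{\pi(F)}
\Big(3Ps^\theta\E_B(g)+2\pi(F)g_F^2\Big).$$
\end{lem}

\begin{proof}
Let $v=\sum_B|g-g_B|^2\pi$, so that $v\le Ps^\theta\E_B(g)$. By Jensen's
inequality, $|g_F-g_B|^2\le v/\pi(F)$. Hence
$\sum_Bg^2\pi=v+\pi(B)g_B^2\le v+2\pi(B)\big(v/\pi(F)+g_F^2\big)$.
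\end{proof}

\subsection{The eigenfunction}

For $S\subset U$ and a function $f$ on $U$, put
$$\|f\|_S^2=\sum_Sf^2\tpi,\qquad
\tE_S(f)=\sum_{\{x,y\}\in\mathfrak E:\ x,y\in S}
|f(x)-f(y)|^2\phi_0(x)\phi_0(y)\mu_{xy}.$$
We omit the subscript when $S=U$. The Dirichlet form of $\tK$ is
$\langle(I-\tK)f,f\rangle_{\tpi}=\beta_0^{-1}\tE(f)\ge\tE(f)$.

By ellipticity, each vertex has at most $P_e$ neighbors. For neighbors $x,y$ in
$U$ we have $\beta_0\phi_0(x)\ge K(x,y)\phi_0(y)\ge\phi_0(y)/P_e$, and likewise
with $x$ and $y$ exchanged. Therefore
\begin{equation}\label{eq-edge}
1/P_e\le\beta_0\le1,\qquad
\tpi(x)\asymp\phi_0(x)\phi_0(y)\mu_{xy}\asymp\tpi(y).
\end{equation}

\begin{lem}[Ground state identity]\label{lem-GS}
For every $f$ on $U$, with $\phi_0f$ extended by zero to $\X$,
$$\E(\phi_0f)=\tE(f)+(1-\beta_0)\|f\|^2 .$$
\end{lem}

\begin{proof}
Extend $f$ by zero and write $\nabla g=g(x)-g(y)$ on an edge $\{x,y\}$ of $\X$.
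Expanding both sides shows that
$$|\nabla(\phi_0f)|^2=\phi_0(x)\phi_0(y)|\nabla f|^2
+\nabla\phi_0\,\nabla(\phi_0f^2).$$
Multiply by $\mu_{xy}$ and sum over the edges. The last term contributes
$\sum_U\phi_0f^2\,[(I-K)\phi_0]\,\pi=(1-\beta_0)\|f\|^2$.
\end{proof}

\begin{lem}\label{lem-H}
If $\theta=2$ and $U$ is as in Definition \ref{def-dom}, then {\em H} holds, with
$H$ depending only on $\alpha,P_e,D,P$.
\end{lem}

\begin{proof}
This standard argument also appears in \cite[Lemma 7.10]{DHS}. The function
$g=(\delta(o)-d(o,\cdot))_+$ vanishes outside $U$, so
$$1-\beta_0\le\frac{\E(g)}{\sum g^2\pi}\le
\frac{V(o,\delta(o))}{(\delta(o)/2)^2\,V(o,\delta(o)/2)}
\le\frac{16D}{\alpha^2R^2}.$$
By \eqref{eq-Har} with $u=\phi_0$, $\sigma=\beta_0-1\le0$ and $r=\delta(x)/2$, we
have $\phi_0\asymp\phi_0(x)$ on $B(x,\delta(x)/4)$ for all $x\in U$. On a geodesic
from $x$ to a point of $B(x,3\delta(x)/4)$ we have $\delta\ge\delta(x)/4$. So its
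endpoints are compared by boundedly many uses of this estimate, or of
\eqref{eq-edge} when $\delta(x)<16$.
\end{proof}

Thus H holds under the hypotheses of either theorem, and we assume it from now on.

\section{A weighted inequality for attached sets}\label{sec-main}

In this section $S$ is $(a,\rho)$-attached to $w$, and constants may depend on
$a$. Note that $\rho\le\delta(w)/a\le2R/a$. Put
$$F=B(w,a\rho/4),\qquad\Omega=B_U(w,2\rho),\qquad
G(f)=\|f\|_F^2+\rho^\theta\tE_\Omega(f).$$
By H, $\phi_0\asymp\phi_0(w)$ on $F$. With the Poincar\'e inequality on $F$, this
gives
\begin{equation}\label{eq-G}
G(1)=\tpi(F)\asymp\phi_0(w)^2V(w,\rho),\qquad
G(f-f_F)\le C\rho^\theta\tE_\Omega(f).
\end{equation}
Hence a bound by $G(f)$ yields a volume estimate and a Poincar\'e inequality at
the same time.

For $y\in S$, take the path from Definition \ref{def-att}. For real
$0<t\le\rho$, set
$$y(t)=y_{\lfloor t\rfloor\wedge k},\qquad F(y,t)=B(y(t),at/4).$$
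Then $\delta(y(t))\ge at$, $F(y,t)\subset B_U(y,2t)\cap\Omega$, and $F(y,\rho)=F$.

For $0<s\le\rho$, let $N_s$ be a maximal subset of $S$ whose points are at mutual
distance $d>s$. The balls $B(y,s/2)$, $y\in N_s$, are disjoint and lie in
$B(w,2\rho)$. By maximality and doubling, the balls $B(y,2s)$, $y\in N_s$, cover
$S$ with overlap at most $D^4$, and
\begin{equation}\label{eq-net}
\#N_s\le C(\rho/s)^{\log_2D}.
\end{equation}

The next lemma is the only estimate that uses balls crossing the boundary.

\begin{lem}\label{lem-bdry}
There is a constant $\epsilon_0\in(0,1]$ such that, for $0<s\le\epsilon_0\rho$ and
all $f$ vanishing outside $S$,
$$\|f\|^2\le Cs^\theta\tE(f)+
C\sum_{y\in N_s}\frac1{\tpi(F(y,s))}\Big(\sum_{F(y,s)}|f|\,\tpi\Big)^2 .$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-thick} to $g=\phi_0f$ and the balls $F(y,s)\subset B(y,2s)$,
whose $\pi$-measures are comparable by doubling. Summing over $y\in N_s$ gives
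$$\|f\|^2=\sum_Sg^2\pi\le C_1s^\theta\E(g)
+C\sum_{y\in N_s}\frac1{\pi(F(y,s))}\Big(\sum_{F(y,s)}|f|\,\phi_0\pi\Big)^2 .$$
By H, $\phi_0$ is comparable to a constant on each $F(y,s)$. So the last sum is
comparable to the one in the statement. By Lemma \ref{lem-GS} and H,
$$C_1s^\theta\E(g)\le C_1s^\theta\tE(f)+C_1H(2\epsilon_0/a)^\theta\|f\|^2 .$$
Choose $\epsilon_0$ so that the last coefficient is at most $1/2$, and move that
term to the left.
\end{proof}

Inside $U$, a crude estimate with any polynomial loss will be enough.

\begin{lem}\label{lem-chain}
There is a constant $\kappa_0>0$ with the following property. Fix $y\in S$ and
$f$, and put $G_t=\|f\|^2_{F(y,t)}+\rho^\theta\tE_\Omega(f)$. For $0<s\le\rho$,
$$c(s/\rho)^{\kappa_0}G(f)\le G_s\le C(\rho/s)^{\kappa_0}G(f).$$
\end{lem}

\begin{proof}
It suffices to show that $G_t\asymp G_{t'}$ when $0<t\le t'\le\rho$ and
$t'\le(1+a/8)t$. Indeed, $G_\rho=G(f)$, and at most $1+C\log(\rho/s)$ such steps
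lead from $s$ to $\rho$.

Suppose $at\ge8$. Then $d(y(t),y(t'))\le at/8+1\le at/4$. So the ball
$B=B(y(t'),at'/2)\subset\Omega$ contains $F(y,t)$ and $F(y,t')$, and the three
balls have comparable $\pi$-measures. By H, $\phi_0\asymp\phi_0(y(t'))$ on $B$.
Apply Lemma \ref{lem-thick} to $f$ on $B$ with either of the smaller balls, use
Jensen's inequality, and multiply by $\phi_0(y(t'))^2$. We get
$\|f\|_B^2\le C\min\{G_t,G_{t'}\}$, whence $G_t\asymp G_{t'}$.

Suppose $at<8$. Then $t'-t<1$, so $y(t)$ and $y(t')$ are equal or adjacent. Both
radii are less than $3$, so $F(y,t)\cup F(y,t')$ is a connected subset of $\Omega$
with boundedly many points. For neighbors $z,z'$ in this set, \eqref{eq-edge}
gives $f(z)^2\tpi(z)\le Cf(z')^2\tpi(z')+C\tE_\Omega(f)$. As $\rho\ge1$, we again
get $G_t\asymp G_{t'}$.
\end{proof}

\begin{pro}\label{pro-main}
Let $\kappa=\kappa_0+\log_2D$, and let $\chi:U\to[0,1]$ vanish outside $S$. For
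all $f$ and all $0<s\le\epsilon_0\rho$,
$$\|\chi f\|^2\le Cs^\theta\tE(\chi f)+C(\rho/s)^\kappa G(f).$$
\end{pro}

\begin{proof}
Apply Lemma \ref{lem-bdry} to $\chi f$. By the Cauchy-Schwarz inequality, the term
indexed by $y$ is at most $\|f\|_{F(y,s)}^2$. By Lemma \ref{lem-chain}, this is at
most $C(\rho/s)^{\kappa_0}G(f)$. Now count the terms by \eqref{eq-net}.
\end{proof}

\section{Convergence in John domains}\label{sec-J}

We prove Theorem \ref{th-J}. The bound on $1-\beta_0$ is part of H. By Lemma
\ref{lem-geo}, Section \ref{sec-main} applies with $S=U$, $w=o$ and
$\rho=2R/\alpha$.

\subsection{The spectral gap}

Proposition \ref{pro-main} with $\chi=1$ and $s=\epsilon_0\rho$ reads
$$\|f\|^2\le CR^\theta\tE(f)+CG(f).$$
Apply it to $f-f_F$ and use \eqref{eq-G}. This gives
$\operatorname{Var}_{\tpi}(f)\le CR^\theta\tE(f)$, and so
$1-\beta\ge cR^{-\theta}$.

Applied to $f=1$, it gives $G(1)\ge c$. Lemma \ref{lem-chain} with $f=1$ then
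yields
\begin{equation}\label{eq-mod}
\tpi(F(y,s))\ge c(s/R)^{\kappa_0},\qquad y\in U,\quad0<s\le\rho .
\end{equation}
Choose $x,y$ with $d_U(x,y)=R$, and let $f=d_U(x,\cdot)$. Then $f\le R/3$ on
$F(x,R/6)$ and $f\ge2R/3$ on $F(y,R/6)$. By \eqref{eq-mod},
$\operatorname{Var}_{\tpi}(f)\ge cR^2$. Since
$\langle(I-\tK)f,f\rangle_{\tpi}\le1$, we conclude that $1-\beta\le CR^{-2}$.

\subsection{Nash inequality and uniform convergence}

Lemma \ref{lem-bdry}, \eqref{eq-net} and \eqref{eq-mod} give the Nash inequality
\begin{equation}\label{eq-Nash}
\|f\|^2\le Cs^\theta\tE(f)+C(R/s)^\kappa\Big(\sum_U|f|\,\tpi\Big)^2,
\qquad0<s\le\epsilon_0\rho .
\end{equation}
Fix $x$ and put $u_j=k_{2j}(x,x)=\|k_j(x,\cdot)\|^2$. This sequence is
non-increasing. Since $F(x,1/2)=\{x\}$, \eqref{eq-mod} gives
$u_0=1/\tpi(x)\le CR^\kappa$.

The non-negative function $f=(I+\tK)k_j(x,\cdot)$ satisfies
$$\sum_Uf\,\tpi=2,\qquad\|f\|^2\ge u_j,\qquad\tE(f)\le2(u_j-u_{j+1}).$$
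The last bound follows from the spectral theorem, because
$(1-\xi)(1+\xi)^2\le2(1-\xi^2)$ on $[-1,1]$. Put $\nu=\kappa/\theta$. For
$1\le n\le\rho^\theta$ and $0<\epsilon\le\epsilon_0$, use this $f$ in
\eqref{eq-Nash} with $s=\epsilon n^{1/\theta}$, and average over $n\le j<2n$:
$$u_{2n}\le C_2\epsilon^\theta u_n+C\epsilon^{-\kappa}R^\kappa n^{-\nu}.$$
Fix $\epsilon$ with $C_2\epsilon^\theta\le2^{-\nu-1}$. Then
$(2n)^\nu u_{2n}\le\frac12n^\nu u_n+CR^\kappa$. By induction,
$n^\nu u_n\le CR^\kappa$ whenever $n\le\rho^\theta$ is a power of $2$. By
monotonicity,
$$k_{2n}(x,x)\le C\Big(1+\frac{R^\theta}{n+1}\Big)^\nu\qquad
\text{for all }n\ge0,\ x\in U.$$
Finally, expanding in eigenfunctions and using the Cauchy-Schwarz inequality, we
have for $2n<t$,
$$|k_t(x,y)-1|\le\max\{\beta,-\beta_-\}^{t-2n}\sqrt{k_{2n}(x,x)\,k_{2n}(y,y)}.$$
The choice $n=\lfloor t/4\rfloor$ gives \eqref{eq-conv}. \qed

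\begin{rem}\label{rem-theta}
For $\theta>2$, Theorems 7.14 and 7.17 of \cite{DHS} assume, among other things,
that $\phi_0\asymp\phi_0(x)$ on the balls $B(x,6\eta\delta(x))$ for a fixed
$\eta>0$. This implies the second half of H, by chaining along geodesics as in
Lemma \ref{lem-H}. The first half, $1-\beta_0\le CR^{-\theta}$, is listed there as
a conclusion, but for $\theta>2$ it has to be assumed. Indeed, $\mathbb Z$
satisfies A1 for every $\theta\ge2$, whereas an interval has
$1-\beta_0\asymp R^{-2}$. Thus Theorem \ref{th-J} covers every family of domains
for which those two statements hold as written.
\end{rem}

\section{Inner-uniform domains}\label{sec-IU}

We prove Theorem \ref{th-IU}, so $\theta=2$ throughout this section.

\subsection{Doubling and Poincar\'e inequality for the Doob transform}

Let $x\in U$ and $1\le r\le AR$. By Lemma \ref{lem-geo}, Section \ref{sec-main}
applies with $S=B_U(x,5r)$, $w=x_r$ and $\rho=6Ar$. With these choices,
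$$F\subset B_U(x,2r),\qquad S\subset\Omega\subset B_U(x,13Ar).$$

\begin{pro}\label{pro-loc}
For every $f$, we have $\|f\|^2_{B_U(x,4r)}\le CG(f)$.
\end{pro}

\begin{proof}
For $j\ge0$, put
$$r_j=(5-2^{-j})r,\qquad h_j=r_{j+1}-r_j=2^{-j-1}r,\qquad
M_j=\|f\|^2_{B_U(x,r_j)}.$$
Fix $j$ and let $\chi=\min\{1,(r_{j+1}-d_U(x,\cdot))_+/h_j\}$. On an edge
$\{y,z\}$ of $U$, labeled so that $\chi(y)\ge\chi(z)$, write
$$\chi(y)f(y)-\chi(z)f(z)=\chi(z)\big(f(y)-f(z)\big)
+\big(\chi(y)-\chi(z)\big)f(y).$$
The first term vanishes unless $y,z\in S$. The second vanishes unless
$y\in B_U(x,r_{j+1})$, and its absolute value is at most $|f(y)|/h_j$. Since
$\sum_z\phi_0(y)\phi_0(z)\mu_{yz}\le\tpi(y)$, it follows that
$$\tE(\chi f)\le2\tE_\Omega(f)+2h_j^{-2}M_{j+1}.$$
Use Proposition \ref{pro-main} with $s=\epsilon h_j$, where
$0<\epsilon\le\epsilon_0$. Since $s^2\tE_\Omega(f)\le G(f)$, we get
$$M_j\le\|\chi f\|^2\le C_3\epsilon^2M_{j+1}
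+C\epsilon^{-\kappa}2^{j\kappa}G(f).$$
Fix $\epsilon$ with $C_3\epsilon^2\le2^{-\kappa-1}$. The number
$M=\sup_j2^{-j\kappa}M_j$ is finite and satisfies $M\le M/2+CG(f)$. Hence
$M_0\le M\le CG(f)$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{th-IU}]
Take $f=1$ in Proposition \ref{pro-loc}. With \eqref{eq-G}, we obtain for
$1\le r\le AR$,
\begin{equation}\label{eq-vol}
\tV(x,4r)\le C\tpi(F)\le C\tV(x,2r),\qquad\tpi(F)\asymp W(x,r).
\end{equation}
So $\tV$ is doubling at radii between $2$ and $2AR$. At smaller radii it is
doubling by \eqref{eq-edge}, and at larger radii it equals $1$. Now \eqref{eq-vol}
gives $\tV(x,r)\asymp W(x,r)$ for $1\le r\le AR$. For $r<1$ both sides equal
$\tpi(x)$. For $r\ge AR$ we have $x_r=o$ and $B_U(x,r)=U$, so neither side depends
on $r$.
\end{proof}

Next, apply Proposition \ref{pro-loc} to $f-f_F$. By \eqref{eq-G},
\begin{equation}\label{eq-PI}
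\min_{\xi\in\mathbb R}\|f-\xi\|^2_{B_U(x,r)}\le Cr^2\,\tE_{B_U(x,13Ar)}(f)
\end{equation}
for $1\le r\le AR$. This is trivial for $r<1$, and the case $r>AR$ follows from
the case $r=AR$.

The kernel $\tK$ is the Markov kernel of the graph induced on $U$ with weights
$\tpi$ and $\beta_0^{-1}\phi_0(x)\phi_0(y)\mu_{xy}$. This weighted graph is
elliptic by \eqref{eq-edge}, doubling by part 2, and satisfies \eqref{eq-PI}.
\emph{Therefore Theorem \ref{th-Del} applies to $\tK$}, with $d_U$ and $\tV$ in
place of $d$ and $V$. We also note that $\tK(z,z)\ge K(z,z)$, and that, by H and
\eqref{eq-edge},
\begin{equation}\label{eq-beta}
\beta_0^{-1}\le1+CR^{-2}.
\end{equation}

\subsection{The Carleson estimate and point-wise bounds}

\begin{proof}[Proof of part 1]
The first assertion is in Lemma \ref{lem-H}. The Carleson estimate is trivial for
$r<1$, and the case $r>AR$ is the same as $r=AR$. So let $1\le r\le AR$ and
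$t=\lceil r^2\rceil$. Replacing $K$ by $(I+K)/2$ preserves $\phi_0$ and A1, so we
may assume $K(z,z)\ge1/2$ for all $z$. By \eqref{eq-beta}, $\beta_0^{-t}\le C$.
Compare the lower bound of Theorem \ref{th-Del} for $\tK$ with the upper bound for
$K$:
$$\frac{c\,\phi_0(z)^2\pi(z)}{\tV(z,r)}\le\tK^t(z,z)=\beta_0^{-t}K_U^t(z,z)
\le CK^t(z,z)\le\frac{C\pi(z)}{V(z,r)}.$$
For $z\in B_U(x,r)$, doubling and part 2 now give
\[\phi_0(z)^2\le C\,\frac{\tV(z,r)}{V(z,r)}\le C\,\frac{\tV(x,2r)}{V(x,r)}
\le C\phi_0(x_r)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of part 3]
Put $r=\sqrt t$. Theorem \ref{th-Del} for $\tK$ and part 2 give, for
$d_U(x,y)\le t$,
\begin{equation}\label{eq-Gauss}
\frac{c\,e^{-Cd_U(x,y)^2/t}}{W(x,r)}\le k_t(x,y)\le
\frac{C\,e^{-c\,d_U(x,y)^2/t}}{W(x,r)}.
\end{equation}
The kernel $k_t$ is symmetric, so the geometric mean of the bounds for $(x,y)$ and
$(y,x)$ gives the stated form. Next,
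$$\mathbf P_x(\tau_U>t)=\beta_0^t\phi_0(x)\,J,\qquad
J=\sum_{y\in U}\frac{\tK^t(x,y)}{\phi_0(y)}.$$
By \eqref{eq-Gauss} and part 2, $\tK^t(x,\cdot)$ gives mass at least $c$ to
$B_U(x,r)$. On this ball $\phi_0\le C\phi_0(x_r)$, so $J\ge c/\phi_0(x_r)$. For the
upper bound, note that $k_t(x,y)=0$ if $d_U(x,y)>t$. Jensen's inequality,
\eqref{eq-Gauss} and $d\le d_U$ give
$$J^2\le\sum_{y\in U}k_t(x,y)\pi(y)\le
\frac C{W(x,r)}\sum_{y\in U}e^{-c\,d(x,y)^2/r^2}\pi(y).$$
The last sum is at most $\pi(U)\le V(x,R)$. It is also at most $CV(x,r)$, by
doubling on dyadic annuli. Hence $J^2\le C/\phi_0(x_r)^2$.
\end{proof}

\begin{proof}[Proof of part 4]
The function $u=h/\phi_0$ is non-negative and satisfies $\tK u=\beta_0^{-1}u$ on
$B_U(x,r)$. Since this ball is not $U$, we have $r<R$. Apply \eqref{eq-Har} to
$\tK$ with $\sigma=\beta_0^{-1}-1$. By \eqref{eq-beta}, $\sigma r^2\le C$, and the
claim follows.
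\end{proof}

\section{Summary and concluding remarks}

Both theorems come from Proposition \ref{pro-main}. Without a cutoff, it gives the
spectral gap in a John domain. With a cutoff, it gives doubling and the Poincar\'e
inequality on the inner balls of an inner-uniform domain. The Carleson estimate is
then a consequence of the fact that killing decreases return probabilities.

No exponent $\omega$ appears because the gap estimate uses only one scale,
$s\asymp R$. The small scales, where $\phi_0$ may be irregular, affect only the
exponent $\nu$ in \eqref{eq-conv}.

The method depends on the weight being an eigenfunction, through Lemma
\ref{lem-GS}. We make no claim about the general weights and Metropolis chains of
\cite[Sections 5 and 6]{DHS}, for which an example in that paper shows that a loss
in the exponent does occur.

\end{document}
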